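\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,url}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{c_{\rm cyc}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\GL}{GL}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
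\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A square-root omega result for cubic field counts]{A square-root omega result for cubic field counts via a third term in the Davenport--Heilbronn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cho, Fiorilli, Lee and S\"odergren showed under the Generalized Riemann Hypothesis (GRH) that if cubic fields with a given splitting type at $p$ can be counted with error $O(p^\omega X^{\theta+\eps})$, then $\theta+\omega\geq\frac12$. We prove under GRH that $\theta\geq \frac12$, whatever the value of $\omega$. In fact, the error term in the count of totally real non-Galois cubic fields is $\Omega_-(X^{\frac12})$ with no local condition at all. The reason is a third main term $-0.0528\ldots X^{\frac12}$, which we establish on logarithmic average. When splitting types are prescribed at several primes, we also prove unconditionally, for each sign of the discriminant, that $\theta+\frac\omega2\geq\frac12$.
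\end{abstract}

\section{Introduction}

Davenport and Heilbronn \cite{DH} determined the asymptotic number of cubic fields of bounded discriminant. Upper bounds for the error term in their theorem have been studied intensively, but little is known about how large this error must be. Let $\F^\pm(X)$ be the set of isomorphism classes of non-Galois cubic fields $K$ with $0<\pm D_K<X$, and write
\begin{equation}\label{count}
|\F^\pm(X)|=C_1^\pm X+C_2^\pm X^{\frac56}+E^\pm(X),
\end{equation}
where
$$C_1^+=\frac1{12\zeta(3)},\qquad C_1^-=3C_1^+,\qquad C_2^+=\frac{4\zeta(\frac13)}{5\Gamma(\frac23)^3\zeta(\frac53)},\qquad C_2^-=\sqrt3\,C_2^+.$$
The secondary term, conjectured by Roberts \cite{Ro}, was established by Bhargava, Shankar and Tsimerman \cite{BST} and by Taniguchi and Thorne \cite{TT1}. Bhargava, Taniguchi and Thorne \cite{BTT} proved that $E^\pm(X)\ll_\eps X^{\frac23+\eps}$. Ahlquist \cite{Ah} has recently lowered this exponent, and has shown under GRH that a smoothed count has error $O_\eps(X^{\frac12+\eps})$.

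Given a prime $p$ and one of the five splitting types $T=T_1,\dots,T_5$, we similarly put
$$E_p^\pm(X,T):=\#\{K\in\F^\pm(X): p\text{ has type }T\text{ in }K\}-A_p^\pm(T)X-B_p^\pm(T)X^{\frac56}.$$
The constants are recalled in Section~\ref{sec background}. We call $\theta,\omega\geq0$ \emph{admissible} if
\begin{equation}\label{local}
E_p^\pm(X,T)\ll_\eps p^\omega X^{\theta+\eps}
\end{equation}
for all $p$, all $T$ and both signs. By studying low-lying zeros, Cho, Fiorilli, Lee and S\"odergren \cite[Theorem 1.1]{CFLS} proved under GRH that admissible values satisfy $\theta+\omega\geq\frac12$. To our knowledge this is the only omega result of this kind over $\Q$. It uses primes $p$ larger than $X$, and so it says nothing about $E^\pm(X)$, or about $\theta$ when $\omega\geq\frac12$. On numerical grounds, they conjectured that $\theta=\frac12$ is admissible and cannot be lowered. Our first theorem proves the second half of this conjecture under GRH.

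In this paper, GRH means the Riemann Hypothesis for the Dedekind zeta functions of number fields of degree at most $3$. By a theorem of Cohn \cite{Co}, the number of cyclic cubic fields of discriminant less than $X$ is asymptotic to $\cc X^{\frac12}$, where $\cc=0.1585\ldots$. We let $z_p(T)$ be the proportion of these fields in which $p$ has type $T$. It is given explicitly in Section~\ref{sec background}, and is positive for $T=T_1,T_3$ and every $p$.

\begin{theorem}\label{thm omega}
Assume GRH. Then
$$\liminf_{X\to\infty}\frac{E^+(X)}{X^{\frac12}}\leq-\frac{\cc}3,\qquad\qquad \liminf_{X\to\infty}\frac{E_p^+(X,T)}{X^{\frac12}}\leq-\frac{\cc}3z_p(T)$$
for every prime $p$ and splitting type $T$. In particular, if $\theta,\omega$ are admissible in \eqref{local}, then $\theta\geq\frac12$.
\end{theorem}

This follows from our main technical result, which exhibits a third term in \eqref{count} on average. Set
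$$C_3^+:=-\frac{\cc}3,\qquad\qquad C_3^-:=0.$$

\begin{theorem}\label{thm main}
Assume GRH. Fix a prime $p$, a splitting type $T$, a smooth function $g$ on $\R$ supported in $[0,1]$, and $\eps>0$. Uniformly for $X\geq3$ and $1\leq H\leq\log X$, we have
$$\int_0^1g(v)\frac{E_p^\pm(Xe^{Hv},T)}{(Xe^{Hv})^{\frac12}}\,dv=C_3^\pm z_p(T)\int_0^1g(v)\,dv+O\Big(\frac{(\log X)^{\frac14+\eps}}H\Big).$$
The same holds with $E^\pm$ in place of $E_p^\pm$ and $1$ in place of $z_p(T)$.
\end{theorem}

\begin{remark}
For $H=1$, partial summation and a partition of unity turn Theorem~\ref{thm main} into a count with any weight in $C_c^\infty(0,\infty)$ and error $O(X^{\frac12}(\log X)^{\frac14+\eps})$. For such weights this sharpens the bound $O(X^{\frac12+\eps})$ of \cite{Ah}. Taking $H$ larger shows that the exponent $\frac12$ is optimal for positive discriminants, even after smoothing.
\end{remark}

\begin{remark}
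If cyclic fields are included in the count, the mean value $C_3^+$ becomes $\frac23\cc=0.1056\ldots$. This accounts for the positive bias observed in \cite[Appendix A]{CFLS}. For comparison, Belabas \cite{Be} found $6\,715\,824\,025$ totally real and $20\,422\,230\,540$ complex cubic fields up to $X=10^{11}$. These counts exceed $C_1^\pm X+C_2^\pm X^{\frac56}$ by about $0.11X^{\frac12}$ and $0.02X^{\frac12}$, respectively.
\end{remark}

Our last result needs no hypothesis and applies to each sign separately. It concerns the version of \eqref{local} with several primes, which is the form proved in \cite{BTT} and used in \cite[Section 4]{CFLS}. For distinct primes $\vp=(p_1,\dots,p_J)$ and $\vk\in\{1,\dots,5\}^J$, this reads
\begin{multline}\label{vector}
\#\{K\in\F^\pm(X):p_j\text{ has type }T_{k_j}\text{ in }K\ (1\leq j\leq J)\}\\
=A^\pm_\vp(T_\vk)X+B^\pm_\vp(T_\vk)X^{\frac56}+O_\eps\big((p_1\cdots p_J)^\omega X^{\theta+\eps}\big).
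\end{multline}

\begin{theorem}\label{thm uncond}
Fix a sign, and let $\theta,\omega\geq0$. If \eqref{vector} holds for all $X\geq1$, uniformly in $J$, $\vp$ and $\vk$, then $\theta+\frac\omega2\geq\frac12$.
\end{theorem}

\begin{remark}
Since $C_3^-=0$, we do not obtain $\theta\geq\frac12$ from negative discriminants alone, and we see no reason to expect it. Our form of GRH is that of \cite{Ah}. It includes quadratic and cyclic cubic fields, which are not needed in \cite[Theorem 1.1]{CFLS}. We have not been able to remove it from Theorems~\ref{thm omega} and~\ref{thm main}, and a smaller zero-free half-plane would not suffice for our argument. Very recent preprints announce the Riemann Hypothesis for totally real and CM fields \cite{Li} and for all number fields \cite{ERH}. We have not verified these claims and do not use them. If the latter is correct, then all of our theorems are unconditional.
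\end{remark}

Let us describe the proof of Theorem~\ref{thm main}. Let $\Phi(s)=\sum_K|\Aut K|^{-1}|D_K|^{-s}$, the sum being over \'etale cubic algebras of a given sign. Cyclic fields enter with weight $\frac13$ and contribute a pole at $s=\frac12$. We show that $\Phi(\frac12+\eta)$ grows more slowly than $\eta^{-1}$ as $\eta\to0^+$, so that the non-Galois fields must cancel this pole.

The starting point is that $\zeta(2s)\Phi(s)$ is a sum over $q$ of $\mu(q)q^{-2s}$ times a Shintani zeta function twisted by the $q$th coefficient of $L(s,K)=\zeta_K(s)/\zeta(s)$. This is a form of the discriminant-reducing sieve of \cite{BST}. It was Ahlquist \cite{Ah} who related this sieve to $1/L(s,K)$, both before and after applying the functional equation, and so reached the half-plane $\Re s>\frac12$. Our problem lies on the boundary of that half-plane, where we cannot afford to lose even one logarithm.

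In Section~\ref{sec fe} we derive an exact formula for $\zeta(2s)\Phi(s)$ in which every algebra $K$ has its own contour integral of $1/L(\cdot,K)$. In Section~\ref{sec neg} we choose the contour according to $K$, and show that the average loss is only $(\log|D_K|)^{\frac14+\eps}$. The zero of $1/\zeta(2s)$ at $s=\frac12$ then saves a full logarithm, which completes the proof in Section~\ref{sec third}. The short proof of Theorem~\ref{thm uncond}, in Section~\ref{sec uncond}, is independent of this argument.

\section{Background}\label{sec background}

Let $\E$ be the set of isomorphism classes of \'etale cubic $\Q$-algebras. An algebra $K\in\E$ is a non-Galois field, a cyclic field, a product $\Q\times F$ with $F$ a quadratic field, or $\Q^3$. Accordingly, $|\Aut K|=1,3,2$ or $6$. There are $O(Y)$ algebras with $|D_K|\leq Y$. We write
$$L(s,K):=\frac{\zeta_K(s)}{\zeta(s)}=\sum_{n\geq1}\frac{\lambda_K(n)}{n^s}=\prod_pL_p(s,K),\qquad\qquad\chi_K:=\Big(\frac{D_K}\cdot\Big).$$
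The local data are listed below, with $y=p^{-s}$ and $r=p^{-\frac13}$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|c|c}
Type&$p\mathcal O_K$&$\lambda_K(p)$&$L_p(s,K)^{-1}$&$c_k(p)$&$d_k(p)$&$e_k(p)$\\\hline
$T_1$&$\p_1\p_2\p_3$&$2$&$(1-y)^2$&$\frac16$&$\frac16(1+2r+r^2)$&$1$\\
$T_2$&$\p_1\p_2$&$0$&$1-y^2$&$\frac12$&$\frac12(1+r^2)$&$0$\\
$T_3$&$\p_1$&$-1$&$1+y+y^2$&$\frac13$&$\frac13(1-r+r^2)$&$2$\\
$T_4$&$\p_1^2\p_2$&$1$&$1-y$&$r^3$&$r^3(1+r)$&$0$\\
$T_5$&$\p_1^3$&$0$&$1$&$r^6$&$r^6$&$\varrho_p$
\end{tabular}
\end{center}
Here $\varrho_p=6/p$ if $p\equiv1\bmod3$, $\varrho_p=0$ if $p\equiv2\bmod3$, and $\varrho_3=\frac23$. In all cases $L_p(s,K)^{-1}=1-\lambda_K(p)y+\chi_K(p)y^2$. Let $\bar c_k,\bar d_k,\bar e_k$ be the last three columns, each normalized to have sum $1$. Then
$$A_\vp^\pm(T_\vk)=C_1^\pm\prod_j\bar c_{k_j}(p_j),\qquad B_\vp^\pm(T_\vk)=C_2^\pm\prod_j\bar d_{k_j}(p_j),\qquad z_p(T_k)=\bar e_k(p).$$
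(The last formula is verified in Lemma~\ref{lem other}.) By \cite[Theorem 1.3]{BTT}, the estimate \eqref{vector} holds with $\theta=\omega=\frac23$.

\subsection*{Consequences of GRH}
Put $L^*(s,K):=L(s,K)/\zeta(s)=L(s,\chi_K)$ if $K=\Q\times F$ with $F$ a quadratic field, and $L^*(s,K):=L(s,K)$ otherwise. Write $-\frac{L^{*\prime}}{L^*}(s,K)=\sum_n\Lambda(n)a_K(n)n^{-s}$, so that $|a_K(n)|\leq2$. Let $s=\sigma+it$ and $\q=|D_K|(|t|+2)$. The following estimates are standard under GRH (see \cite[Chapter 5]{IK}). For every $K\in\E$,
\begin{equation}\label{littlewood}
L^*(s,K)^{-1}\ll_{\alpha,\eps}\q^\eps\quad(\sigma\geq\tfrac12+\alpha>\tfrac12),\qquad\qquad L(s,\chi_K)^{-1}\ll_\eps(\log\q)^\eps\quad(\sigma>1).
\end{equation}
Now let $K$ be a non-Galois field or a product $\Q\times F$, so that $L^*(s,K)$ is entire. Its non-trivial zeros $\rho$ satisfy
\begin{equation}\label{hadamard}
\Re\frac{L^{*\prime}}{L^*}(s,K)=\sum_\rho\frac{\sigma-\frac12}{|s-\rho|^2}+O(\log\q)\qquad(\tfrac12<\sigma\leq2).
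\end{equation}
The sum is $O(\log\q/(\sigma-\frac12))$, and integrating gives
\begin{equation}\label{crude}
-\log|L^*(\tfrac12+\alpha+it,K)|\leq O\big(\log(2/\alpha)\log\q\big)\qquad(0<\alpha\leq1).
\end{equation}
For $b(p)=a_K(p)$, $\chi_K(p)$ or $1$, we have
$$\sum_{p\leq y}b(p)p^{-it}\log p=\delta\,\frac{y^{1-it}}{1-it}+O\big(y^{\frac12}\log^2(y\q)\big),$$
where $\delta=1$ in the last case and $\delta=0$ in the first two. Suppose that $Y$ is large, $|D_K|\leq Y$, $|t|\leq2Y$ and $y\geq y_0:=(\log Y)^6$. Partial summation then yields
\begin{equation}\label{primes}
\sum_{y_0<p\leq y}\frac{b(p)\cos(2t\log p)}p=\delta\int_{\log y_0}^{\log y}\frac{\cos(2tv)}v\,dv+O(1).
\end{equation}
The integral lies between $-O(1)$ and $\log(1+|t|^{-1})+O(1)$.

\subsection*{Cubic rings}
Let $\V$ be the space of binary cubic forms. Over $\Z$ and over $\Z_p$, the Delone--Faddeev correspondence identifies the $\GL_2$-orbits on $\V$ with cubic rings. It preserves discriminants and identifies stabilizers with automorphism groups. Maximality at $p$ is an invariant condition modulo $p^2$, and the splitting type of a maximal ring is the factorization type of its form modulo $p$ (see \cite[Section 2]{BTT}).

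Let $\V^*(\Z)\subset\V(\Z)$ consist of the forms whose two middle coefficients are divisible by $3$. It is dual to $\V(\Z)$ under $[f,h]=f_4h_1-\frac13f_3h_2+\frac13f_2h_3-f_1h_4$. For a $\GL_2(\Z/m\Z)$-invariant function $\phi$ on $\V(\Z/m\Z)$, set
$$\widehat\phi(h):=m^{-4}\sum_{f\bmod m}\phi(f)e^{2\pi i[f,h]/m},\qquad\xi^\pm(s,\phi):=\sum_{\substack{f\in\GL_2(\Z)\backslash\V(\Z)\\\pm\Disc f>0}}\frac{\phi(f)}{|{\rm Stab}\,f|}|\Disc f|^{-s}.$$
Define $\xi^{*\pm}(s,\widehat\phi)$ by the same formula, with $\V^*(\Z)$ in place of $\V(\Z)$. By work of Shintani, F.~Sato and Datskovsky--Wright (see \cite[Theorems 1.2 and 4.3]{TT2} and \cite[Section 2]{BTT}), the function $(s-1)(s-\frac56)\xi^\pm(s,\phi)$ is entire and of polynomial growth in vertical strips, and
\begin{equation}\label{shintani}
\begin{pmatrix}\xi^+(1-s,\phi)\\\xi^-(1-s,\phi)\end{pmatrix}=m^{4s}\mathcal M(s)\begin{pmatrix}\xi^{*+}(s,\widehat\phi)\\\xi^{*-}(s,\widehat\phi)\end{pmatrix},
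\end{equation}
where
$$\mathcal M(s)=\frac{3^{6s-2}}{2\pi^{4s}}\Gamma(s)^2\Gamma(s-\tfrac16)\Gamma(s+\tfrac16)\begin{pmatrix}\sin2\pi s&\sin\pi s\\3\sin\pi s&\sin2\pi s\end{pmatrix}.$$
We only need that $\mathcal M(s)$ is holomorphic and of polynomial growth in vertical strips within $\Re s>\frac12$.

On \'etale cubic $\Q_p$-algebras, let $\bu$ and $\bt$ be the indicator functions of the unramified and the totally ramified ones, and let $\lambda$ be the function $\lambda_K(p)$ from the table. Datskovsky and Wright \cite[Theorem 6.1]{DW} showed that the orders $R$ in such an algebra $K$ satisfy
\begin{equation}\label{orders}
\sum_{R\subset K}x^{v_p([\mathcal O_K:R])}=\frac{1+\lambda x+\bu x^2}{(1-x)(1-px^3)}.
\end{equation}

\subsection*{Poisson summation}
Let $F$ be a quadratic \'etale $\Q$-algebra, and let $M_F$ be $\Z/3\Z$ twisted by the character of $F$. Its Tate dual is $M_{F'}$, where $D_{F'}\equiv-3D_F$ modulo squares. Over $k=\Q$ or $\Q_p$, the pairs $\{\pm c\}\subset H^1(k,M_F)$ classify the \'etale cubic algebras with quadratic resolvent $F\otimes k$. The algebra attached to $c$ has $2|H^0(k,M_F)|/|\{\pm c\}|$ automorphisms.

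A function $f_p$ on \'etale cubic $\Q_p$-algebras may thus be viewed as an even function on $H^1(\Q_p,M_F)$. Using the local Tate pairing, we define the even function
$$f_p^\dagger(c'):=\frac1{|H^0(\Q_p,M_F)|}\sum_{c\in H^1(\Q_p,M_F)}f_p(c)\langle c,c'\rangle\qquad\big(c'\in H^1(\Q_p,M_{F'})\big).$$
If $f_p=\bu$ for all but finitely many $p$, then
\begin{equation}\label{poisson}
\sum_{\substack{K\in\E\\\text{resolvent }F}}\frac{\prod_pf_p(K)}{|\Aut K|}=\frac1{|H^0(\R,M_F)|}\sum_{\substack{K\in\E\\\text{resolvent }F'}}\frac{\prod_pf_p^\dagger(K)}{|\Aut K|}.
\end{equation}
Indeed, the global classes for $M_F$ and $M_{F'}$ are exact annihilators of each other by Poitou--Tate duality. So \eqref{poisson} is Poisson summation on adelic cohomology, with the constant given by the Greenberg--Wiles formula; see \cite[Theorems 8.6.10 and 8.7.9]{NSW} and \cite[Section 2]{AO}. Its use for reflection theorems is due to O'Dorney \cite{OD}. We will apply \eqref{poisson} when the $f_p$ are power series in $p^{-s}$, almost all with constant term $\bu$. This is justified by applying it to the coefficient of each $n^{-s}$.

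\section{An exact formula for the generating series}\label{sec fe}

In Sections~\ref{sec fe}--\ref{sec third} we fix a sign $\pm$, a prime $p_0$ and a splitting type $T$, on which implied constants may depend. Let $\E_0$ be the set of $K\in\E$ with $\pm D_K>0$ in which $p_0$ has type $T$, and define
$$\Phi(s):=\sum_{K\in\E_0}\frac{|D_K|^{-s}}{|\Aut K|}.$$
Let $S=\{2,3,p_0\}$ and $\zeta^S(s)=\zeta(s)\prod_{p\in S}(1-p^{-s})$.

For a form $f$ and a prime $p\geq5$, let $\lambda_p(f)+1$ be the number of zeros of $f$ in $\mathbb P^1(\mathbb F_p)$. Let $\nu_p(f)$ be $1$ if $f\bmod p$ is a multiple (possibly zero) of the cube of a linear form, and $0$ otherwise. We extend both multiplicatively to squarefree $q$, and regard them as functions of cubic rings. For an \'etale cubic $\Q_p$-algebra $K$, we define
$$\cA_p(K,s):=\sum_{R}|\Disc R|_p^s,\quad\cB_p(K,s):=\sum_{R}\lambda_p(R)|\Disc R|_p^s,\quad\cC_p(K,s):=\sum_{R}\nu_p(R)|\Disc R|_p^s,$$
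where $R$ runs over the orders of $K$. For $K\in\E$, the same symbols refer to $K\otimes\Q_p$.

\begin{lemma}\label{lem local}
Let $p\geq5$, $x=p^{-2s}$ and $\Delta=(1-x)(1-px^3)$. Then
\begin{equation}\label{AB}
\Delta\cA_p=|D_K|_p^s(1+\lambda x+\bu x^2),\qquad\qquad\Delta\cB_p=|D_K|_p^s(\lambda+\bu x+px^2).
\end{equation}
Moreover, $\bu^\dagger=\bu$, and $\bt^\dagger=\lambda$ when the resolvent is unramified at $p$. Finally, $\cA_p^\dagger=\cA_p$ and $\cC_p^\dagger=p^{-2s}\cB_p$.
\end{lemma}

\begin{proof}
The formula for $\cA_p$ is \eqref{orders}. To compute $\cB_p$ and $\cC_p$, we sort the orders into three classes.

First, suppose that $\nu_p(R)=0$. Then either $R$ is maximal and $K$ is not totally ramified, or $R=\Z_p\times R_0$ with $R_0$ a non-maximal quadratic order. In the latter case $\lambda_p(R)=1$. The number of such orders of index $p^i$, for each $i\geq1$, is the number of factors $\Q_p$ of $K$, which is $\lambda+\bu$. Second, the orders whose form vanishes modulo $p$ are the rings $\Z_p+pR'$, where $R'$ is an arbitrary order. They have $\lambda_p=p$ and index $p^2[\mathcal O_K:R']$. Third, all remaining orders have $\lambda_p=0$. Hence
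$$\cB_p=|D_K|_p^s\Big(\lambda+\frac{(\lambda+\bu)x}{1-x}\Big)+px^2\cA_p,\qquad\cC_p=\cA_p-|D_K|_p^s\Big(1-\bt+\frac{(\lambda+\bu)x}{1-x}\Big).$$
The first identity gives \eqref{AB}.

If the resolvent is ramified at $p$, then the local groups $H^0$ and $H^1$ vanish for both $M_F$ and $M_{F'}$. There is a single algebra on each side, of type $T_4$, and the transform is the identity. Since $\Delta\cC_p=p^{-s}(x+px^3)=x\Delta\cB_p$ in this case, the lemma holds.

Suppose now that the resolvent is unramified. Every algebra is then unramified or totally ramified, and
\begin{align*}
\Delta\cA_p&=(1+x^2)\bu+x\lambda+x\bt,\\
\Delta\cB_p&=(x+px^2)\bu+\lambda+px^3\bt,\\
\Delta\cC_p&=(x^2+px^3)\bu+px^4\lambda+x\bt.
\end{align*}
Let $h$ and $h'$ be the orders of $H^0(\Q_p,M_F)$ and $H^0(\Q_p,M_{F'})$. The group $H^1(\Q_p,M_F)$ has order $hh'$. Its unramified subgroup has order $h$, and the annihilator of this subgroup is the unramified subgroup of the dual. Writing $\delta_0$ for the indicator function of the zero class, we get $\bu^\dagger=\bu$, $1^\dagger=h'\delta_0$ and $(h\delta_0)^\dagger=1$. Now $\bt=1-\bu$ and $\lambda=h\delta_0-\bu$ on $H^1(\Q_p,M_F)$, and likewise on the dual with $h'$ in place of $h$. Thus $\bt^\dagger=\lambda$ and $\lambda^\dagger=\bt$, and the last two claims follow from the displayed formulas.
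\end{proof}

Let $m_0=\prod_{p\in S}p^2$. Let $\phi=\prod_{p\in S}\phi_p$ be the indicator function, modulo $m_0$, of the forms that are maximal at the primes of $S$ and have type $T$ at $p_0$. In what follows, $q$ is squarefree and coprime to $m_0$.

The next lemma says that the series $\xi^\pm(s,\phi\lambda_q)$ keeps its shape under the functional equation. Closely related identities are due to Cohen--Thorne \cite{CT} and O'Dorney \cite{OD}, and the Fourier transform of $\lambda_p$ was exploited in \cite{SST}.

\begin{lemma}\label{lem dual}
There are functions $\psi_0(K,a)$ and $\psi_1(K,a)$, independent of $q$, such that for $\Re a>1$,
\begin{align}
\xi^\pm(a,\phi\lambda_q)&=\sum_{K\in\E}\psi_0(K,a)\prod_{p\nmid m_0q}\cA_p(K,a)\prod_{p\mid q}\cB_p(K,a),\label{direct}\\
\xi^\pm(1-a,\phi\lambda_q)&=q^{2a-1}\sum_{K\in\E}\psi_1(K,a)\prod_{p\nmid m_0q}\cA_p(K,a)\prod_{p\mid q}\cB_p(K,a).\label{dual}
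\end{align}
They are holomorphic for $\Re a>\frac12$, and are $\ll(1+|a|)^{O(1)}$ for $\frac34\leq\Re a\leq6$, uniformly in $K$.
\end{lemma}

\begin{proof}
Counting the rings $R$ with $R\otimes\Q\simeq K$ with weight $|\Aut R|^{-1}$ is the same as counting the orders of $K$ with weight $|\Aut K|^{-1}$. An order is specified by its completions. This gives \eqref{direct}, with
$$\psi_0(K,a)=\frac{1_{K\in\E_0}}{|\Aut K|}\prod_{p\in S}|D_K|_p^a.$$

Next, $\lambda_p+1$ is the sum of the indicator functions of the $p+1$ hyperplanes $f(u,v)=0$. Since $[f,(vX-uY)^3]=f(u,v)$, the annihilators of these hyperplanes are the lines spanned by cubes of linear forms. It follows that $\widehat\lambda_p=p^{-1}\nu_p$, including at $0$, where the value is $\frac{p+1}p-1$. All of our functions are invariant under scaling by units, so the Chinese remainder theorem gives $\widehat{\phi\lambda_q}=q^{-1}\nu_q\prod_{p\in S}\widehat\phi_p$.

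Extend $\widehat\phi_3$ by zero from $\V^*(\Z_3)$ to $\V(\Z_3)$. Then each $\widehat\phi_p$ is a bounded invariant function on $\V(\Z_p)$, and hence a function of cubic $\Z_p$-rings. For $p\in S$, set $f_p(K,a)=\sum_{R\subset K\otimes\Q_p}\widehat\phi_p(R)|\Disc R|_p^a$. By \eqref{orders}, this is holomorphic and bounded for $\Re a>\frac12$. For either sign $\kappa$, we obtain as before
$$\xi^{*\kappa}(a,\widehat{\phi\lambda_q})=\frac1q\sum_{\substack{K\in\E\\\kappa D_K>0}}\frac1{|\Aut K|}\prod_{p\in S}f_p(K,a)\prod_{p\nmid m_0q}\cA_p(K,a)\prod_{p\mid q}\cC_p(K,a).$$
We apply \eqref{poisson} for each resolvent $F$; only finitely many of them contribute to a given coefficient. By Lemma~\ref{lem local}, the right-hand side becomes
$$\frac{q^{-1-2a}}{h_\kappa}\sum_{\substack{K\in\E\\\kappa D_K<0}}\frac1{|\Aut K|}\prod_{p\in S}f_p^\dagger(K,a)\prod_{p\nmid m_0q}\cA_p(K,a)\prod_{p\mid q}\cB_p(K,a),$$
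where $h_+=3$ and $h_-=1$. Inserting this in \eqref{shintani} with $m=m_0q$ proves \eqref{dual}, with
$$\psi_1(K,a)=\frac{m_0^{4a}\mathcal M(a)_{\pm,\kappa}}{h_\kappa|\Aut K|}\prod_{p\in S}f_p^\dagger(K,a),\qquad\kappa=-\operatorname{sgn}D_K.$$
The bound is uniform in $K$ because there are only finitely many local algebras at the primes of $S$.
\end{proof}

Multiplying \eqref{direct} or \eqref{dual} by $\mu(q)$ and a power of $q$, and summing over $q$, leads to the Euler products
$$U_K(a,b):=\prod_{p\notin S}\big(\cA_p(K,a)-p^{-b}\cB_p(K,a)\big).$$
By \eqref{AB}, we have $\cA_p(K,s)-p^{-2s}\cB_p(K,s)=|D_K|_p^s(1-p^{-2s})^{-1}$. Therefore
\begin{equation}\label{sieve}
\zeta^S(2s)\Phi(s)=\sum_q\mu(q)q^{-2s}\xi^\pm(s,\phi\lambda_q)\qquad(\Re s>1).
\end{equation}
Suppose now that $\frac34\leq\Re a\leq6$ and $\Re b>\frac12$. By \eqref{AB}, the factor of $U_K(a,b)$ at $p$ is $|D_K|_p^a\big(1-\lambda_K(p)p^{-b}+O(p^{-\frac32})\big)$. We also have
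$$L_p(b,K)^{-1}\big(1-\chi_K(p)p^{-2b}\big)=1-\lambda_K(p)p^{-b}+O(p^{-\frac32}).$$
Hence
\begin{equation}\label{U}
U_K(a,b)=\frac{|D_K|^{-a}\,h_K(a,b)}{L(b,K)L(2b,\chi_K)},
\end{equation}
where $h_K$ is holomorphic and bounded in this region, uniformly in $K$.

We can now state the exact formula. Put $\zeta_1(s):=(s-1)\zeta(s)$ and
\begin{equation}\label{Omega}
\Omega(s):=\frac1{(s-1)(s-\frac56)\zeta_1(2s)\zeta_1(4s-1)\zeta^S(2s)}.
\end{equation}
For $K\in\E$ and $\tau\in\R$, define
$$m_K(\tau):=\inf_{0<\alpha\leq\frac1{20}}|D_K|^\alpha\int_\R\frac{e^{-(t-\tau)^2/2}}{|L^*(\frac12+\alpha+it,K)|}\,dt.$$

\begin{proposition}\label{prop exact}
Assume GRH. For each $K\in\E$ there is a function $\Phi_K(s)$, holomorphic on the strip $\frac9{20}\leq\sigma=\Re s\leq2$, which satisfies there
\begin{equation}\label{PhiK}
\Phi_K(s)\ll_\eps(1+|s|)^{O(1)}|D_K|^{\frac12-3\sigma}(\log2|D_K|)^\eps\big(m_K(2\Im s)+m_K(4\Im s)\big).
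\end{equation}
The identity
\begin{equation}\label{exact}
\Phi(s)=\Omega(s)\sum_{K\in\E}\Phi_K(s)
\end{equation}
continues $\Phi(s)$ meromorphically to $\sigma>\frac12$. For each $\eta>0$, the series converges absolutely and locally uniformly, and is of polynomial growth, in $\frac12+\eta\leq\sigma\leq2$.
\end{proposition}

\begin{proof}
Consider the entire function
$$G(s,u):=(s+u-1)(s+u-\tfrac56)\,\zeta_1(2s-u)\,\zeta_1(4s+u-1)\,e^{u^2}.$$
Its first two factors remove the poles of $\xi^\pm(s+u,\phi\lambda_q)$. The next two will cancel the factor $\zeta(b)$ of $L(b,K)$ when $K=\Q\times F$. For $\sigma=2$, the residue theorem gives
$$G(s,0)q^{-2s}\xi^\pm(s,\phi\lambda_q)=\frac1{2\pi i}\Big(\int_{(1)}-\int_{(-4)}\Big)G(s,u)q^{u-2s}\xi^\pm(s+u,\phi\lambda_q)\frac{du}u.$$
In the first integral we put $u=u_0:=2s-b$ and use \eqref{direct}. In the second we put $u=u_1:=b-4s+1$ and use \eqref{dual}. In both cases we have $a=3s-b$ and $\Re a=\Re b=3$, and the total power of $q$ is $q^{-b}$. We multiply by $\mu(q)$ and sum over $q$, with everything converging absolutely. In view of \eqref{sieve}, we obtain \eqref{exact} on the line $\sigma=2$, where
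$$\Phi_K(s):=\sum_{j=0}^1\frac{(-1)^j}{2\pi i}\int_{(3)}\frac{G(s,u_j)}{u_j}\psi_j(K,3s-b)\,U_K(3s-b,b)\,db.$$

By \eqref{U}, \eqref{littlewood} and GRH, either integral may be moved to any line $\Re b=\frac12+\alpha$ with $0<\alpha\leq\frac1{20}$. On such a line, and for $\frac9{20}\leq\sigma\leq2$, we have $\frac45\leq\Re(3s-b)\leq6$ and $|u_j|\geq\frac14$. Each integral therefore continues holomorphically to this strip, and the continuation does not depend on $\alpha$.

Both $G(s,u_0)$ and $G(s,u_1)$ contain the factor $\zeta_1(b)$, and $\zeta_1(b)/L(b,K)\ll(1+|b|)^2/|L^*(b,K)|$. So by Lemma~\ref{lem dual}, \eqref{U} and \eqref{littlewood}, the $j$th integrand at $b=\frac12+\alpha+it$ is
$$\ll_\eps(1+|s|+|t|)^{O(1)}e^{-(t-\tau_j)^2}\,\frac{|D_K|^{\frac12+\alpha-3\sigma}(\log2|D_K|)^\eps}{|L^*(b,K)|},\qquad\tau_0=2\Im s,\quad\tau_1=4\Im s,$$
uniformly in $\alpha$. Optimizing $\alpha$ in each of the two integrals proves \eqref{PhiK}. Finally, a small fixed $\alpha$ and \eqref{littlewood} show that $m_K(\tau)\ll_\eps(|D_K|(1+|\tau|))^\eps$. This gives the statements on convergence, and \eqref{exact} follows by analytic continuation.
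\end{proof}

\section{A negative moment estimate}\label{sec neg}

The purpose of this section is to prove the following bound. The exponent $\frac14$ is the one expected for the average of $|L^*|^{-1}$ at distance $1/\log Y$ from the critical line.

\begin{proposition}\label{prop neg}
Assume GRH. For $Y\geq1$ and $\tau\in\R$, we have
$$\sum_{\substack{K\in\E\\|D_K|\leq Y}}m_K(\tau)\ll_\eps(1+|\tau|)\,Y(\log2Y)^{\frac14+\eps}.$$
\end{proposition}

For a shift $\alpha\asymp1/\log Y$ that does not depend on $K$, such a bound appears to be unknown even in the analogous problem for $\zeta(s)$; see \cite{BF,BFH}. What helps us is the infimum in the definition of $m_K$. The idea of moving the contour away from the critical line only where the $L$-function behaves badly comes from the work of Maier--Montgomery \cite{MM} and Soundararajan \cite{So2} on the M\"obius function. We combine it with Soundararajan's method for moments \cite{So1}.

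Taking $\alpha=\frac1{20}$ in the definition and using \eqref{littlewood}, we have $m_K(\tau)\ll(|D_K|(1+|\tau|))^{\frac1{10}}$. This proves the proposition if $Y$ is bounded or $|\tau|>Y$. It also disposes of $\Q^3$ and of the $O(Y^{\frac12})$ cyclic fields.

From now on, $Y$ is large, $|\tau|\leq Y$ and $\ell:=\log\log Y$. We let $\cG$ be either the set of non-Galois cubic fields with $|D_K|\leq Y$, or the set of algebras $\Q\times F$ with $|D_F|\leq Y$. For $0\leq v\leq1$, put
$$W(v):=e^{-2v}\Big(1+\frac{4v}{e-2}\Big)\min(1,2-2v),$$
so that $0\leq W(v)\leq2$ and $W(v)=1+O(v)$.

\begin{lemma}\label{lem selberg}
Assume GRH. For $K\in\cG$, $|t|\leq2Y$ and $\log Y\leq x\leq Y$, we have
$$-\log\Big|L^*\Big(\frac12+\frac2{\log x}+it,K\Big)\Big|\leq-\sum_{p\leq x}\frac{a_K(p)\cos(t\log p)}{\sqrt p}W\Big(\frac{\log p}{\log x}\Big)+O\Big(\frac{\log Y}{\log x}+\log\ell\Big).$$
\end{lemma}

\begin{proof}
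Let $y=\sqrt x$, $\alpha=1/\log y$ and $s_0=\frac12+\alpha+it$. Selberg's formula (see \cite[Section 14.20]{Ti}) reads
$$-\frac{L^{*\prime}}{L^*}(s,K)=\Sigma(s)+\frac1{\log y}\sum_\rho\frac{y^{2(\rho-s)}-y^{\rho-s}}{(s-\rho)^2},\qquad\Sigma(s):=\sum_{n\leq x}\frac{\Lambda(n)a_K(n)}{n^s}\min\Big(1,\frac{\log(x/n)}{\log y}\Big),$$
where $\rho$ runs over all zeros. Put $Z=\sum_\rho\alpha|s_0-\rho|^{-2}$, the sum being over the non-trivial zeros. For $s=\sigma+it$ with $\sigma\geq\frac12+\alpha$, we deduce that
\begin{equation}\label{selb}
\Big|\frac{L^{*\prime}}{L^*}(s,K)+\Sigma(s)\Big|\leq2y^{\frac12-\sigma}Z+O(y^{-\sigma}).
\end{equation}
Taking real parts at $s=s_0$ and using \eqref{hadamard} gives
$$\Big(1-\frac2e\Big)Z\leq-\Re\Sigma(s_0)+O(\log Y).$$
On the other hand, integrating \eqref{selb} over $\sigma\geq\frac12+\alpha$ gives
$$-\log|L^*(s_0,K)|\leq-\Re\int_{\frac12+\alpha}^\infty\Sigma(\sigma+it)\,d\sigma+\frac{2Z}{e\log y}+O(1).$$
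Combining the two inequalities, we find that
$$-\log|L^*(s_0,K)|\leq-\sum_{2\leq n\leq x}\frac{\Lambda(n)a_K(n)\cos(t\log n)}{\sqrt n\log n}W\Big(\frac{\log n}{\log x}\Big)+O\Big(\frac{\log Y}{\log x}\Big).$$

Cubes and higher powers of primes contribute $O(1)$. The squares contribute
$$-\frac12\sum_{p\leq y}\frac{a_K(p^2)\cos(2t\log p)}p+O(1).$$
Here the primes $p\leq y_0=(\log Y)^6$ and the primes dividing $D_K$ give $O(\log\ell)$. For $p\nmid D_K$ we have $a_K(p^2)=1+a_K(p)-\chi_K(p)$, in both families. By \eqref{primes}, the remaining primes therefore contribute at most $O(1)$.
\end{proof}

We next compare sums over primes with a random model. Let $\ba_p$ be independent random variables. In the cubic case, $\ba_p$ takes the value $\lambda_K(p)$ of type $T_k$ with probability $\bar c_k(p)$. In the quadratic case, it equals $0$ with probability $\frac1{p+1}$, and is otherwise $\pm1$ with equal probabilities. In both cases
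\begin{equation}\label{model}
|\ba_p|\leq2,\qquad\mathbb E\,\ba_p=O(p^{-1}),\qquad\mathbb E\,\ba_p^2\leq1.
\end{equation}

\begin{lemma}\label{lem moments}
Let $x\geq400$, let $\mathcal P$ be a set of primes $p\leq x$, and let $b_p\in[-2,2]$. Put $Q_K=\sum_{p\in\mathcal P}a_K(p)b_pp^{-\frac12}$ and $\mathbf Q=\sum_{p\in\mathcal P}\ba_pb_pp^{-\frac12}$. Uniformly for integers $k\geq0$, we have
\begin{equation}\label{mom}
\sum_{K\in\cG}Q_K^{2k}\ll Y\,\mathbb E\,\mathbf Q^{2k}+Y^{\frac56}x^{4k}.
\end{equation}
Moreover, with $\sigma_{\mathcal P}:=1+\sum_{p\in\mathcal P}p^{-1}$ and an absolute constant $C$,
\begin{equation}\label{modelbounds}
\mathbb E\,\mathbf Q^{2k}\leq(Ck\sigma_{\mathcal P})^k\quad(k\geq1),\qquad\qquad\mathbb E\cosh\mathbf Q\ll\exp\Big(\frac12\sum_{p\in\mathcal P}\frac{b_p^2}p\Big).
\end{equation}
\end{lemma}

\begin{proof}
Prescribe the splitting types at the primes dividing a squarefree number $m$. The number of such $K\in\cG$ is $c_\cG Y$ times the probability in the model, with error $O(mY^{\frac56})$, where $c_\cG$ is a constant. In the cubic case this follows from \eqref{vector} with $\theta=\omega=\frac23$. In the quadratic case it follows from the elementary squarefree sieve, which gives the error $O(mY^{\frac12})$. Expanding the $2k$th power, we obtain the main term $c_\cG Y\,\mathbb E\,\mathbf Q^{2k}$, with error
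$$\ll Y^{\frac56}\Big(20\sum_{p\leq x}\sqrt p\Big)^{2k}\leq Y^{\frac56}x^{4k}.$$
By \eqref{model} we have $\mathbb E\,\mathbf Q=O(1)$, so the first bound in \eqref{modelbounds} follows from Hoeffding's inequality. The second follows from $\mathbb E\exp(\pm\ba_pb_pp^{-\frac12})\leq1+b_p^2/(2p)+O(p^{-\frac32})$.
\end{proof}

Let $I:=[\tau-\log Y,\tau+\log Y]$. For $30\leq V\leq\log Y/\ell$, put $x_V:=Y^{1/V}$. For a set $\mathcal P$ of primes $p\leq x_V$, define
$$P_{K,V}(t;\mathcal P):=\sum_{p\in\mathcal P}\frac{a_K(p)\cos(t\log p)}{\sqrt p}W\Big(\frac{\log p}{\log x_V}\Big).$$
We omit $\mathcal P$ when it consists of all primes $p\leq x_V$.

\begin{lemma}\label{lem tail}
There is an absolute constant $C$ such that, for all $U>0$,
$$\#\Big\{K\in\cG:\max_{t\in I}|P_{K,V}(t;\mathcal P)|>U\Big\}\ll Y(\log Y)^3\Big(\frac{CV\sigma_{\mathcal P}}{U^2}\Big)^{\lfloor V/30\rfloor}.$$
\end{lemma}

\begin{proof}
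Let $k=\lfloor V/30\rfloor$ and $P(t)=P_{K,V}(t;\mathcal P)$. Then
$$\max_IP^{2k}\leq\int_I\big(P^{2k}+2k|P|^{2k-1}|P'|\big)dt\ll(\log Y)^2\int_I\Big(P^{2k}+\Big(\frac{P'}{\log Y}\Big)^{2k}\Big)dt.$$
For each $t$, both $P(t)$ and $P'(t)/\log Y$ have the form considered in Lemma~\ref{lem moments}. As $Y^{\frac56}x_V^{4k}\leq Y$, the claim follows from that lemma and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop neg}]
Set
$$V_0:=\big\lceil\ell/\sqrt{\log\ell}\,\big\rceil,\qquad V_1:=\lceil A\ell\rceil,\qquad V_2:=\lfloor\log Y/\ell\rfloor,$$
where $A$ is a large absolute constant to be chosen. For $V_0\leq V\leq V_2$, we take $\alpha=2/\log x_V=2V/\log Y$ in the definition of $m_K(\tau)$. Note that $\alpha\leq\frac1{20}$ and $|D_K|^\alpha\leq e^{2V}$. When $t\notin I$, the bound \eqref{crude} gives $|L^*(\frac12+\alpha+it,K)|^{-1}\leq\exp(O(\ell|t-\tau|))$, so these $t$ contribute $O(1)$. Lemma~\ref{lem selberg} now shows that
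\begin{equation}\label{mK}
m_K(\tau)\ll1+e^{C_0V}\int_I\exp\Big(-\frac{(t-\tau)^2}2-P_{K,V}(t)\Big)dt\qquad(V_0\leq V\leq V_2),
\end{equation}
where $C_0$ is an absolute constant.

Let $z=Y^{1/\ell^3}$. We write $P_{K,V_0}=P_K^\flat+P_K^\sharp$, where $P_K^\flat$ contains the primes $p\leq z$ and $P_K^\sharp$ the primes $z<p\leq x_{V_0}$. We call $K$ \emph{typical} if
$$\max_I|P_K^\flat|\leq\ell^2\qquad\text{and}\qquad\max_I|P_K^\sharp|\leq V_0.$$
The two sets of primes have $\sigma_{\mathcal P}\ll\ell$ and $\sigma_{\mathcal P}\ll\log\ell$, respectively. By Lemma~\ref{lem tail}, the number of atypical $K$ is therefore
\begin{equation}\label{atypical}
\ll Y(\log Y)^3\,\ell^{-\frac12\lfloor V_0/30\rfloor}\ll_BY(\log Y)^{-B}\qquad\text{for every fixed }B.
\end{equation}

For typical $K$ we use \eqref{mK} with $V=V_0$, noting that $e^{(C_0+1)V_0}\ll_\eps(\log Y)^\eps$. Let $J=\lceil2\ell^2\rceil$. For $t\in I$ we have $|P_K^\flat(t)|\leq\ell^2$, and hence
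$$e^{-P_K^\flat(t)}\leq2\cosh P_K^\flat(t)\leq1+2\sum_{k\leq J}\frac{P_K^\flat(t)^{2k}}{(2k)!}.$$
The right-hand side is positive for every $K$, so we may sum it over all of $\cG$. We apply Lemma~\ref{lem moments} with $x=z$. Since $z^{4J}\leq Y^{\frac16}$, we obtain
$$\sum_{K\text{ typical}}e^{-P_K^\flat(t)}\ll Y\exp\Big(\sum_{p\leq z}\frac{1+\cos(2t\log p)}{4p}\Big)\ll Y(\log Y)^{\frac14}\ell^{O(1)}\Big(1+\frac1{|t|}\Big)^{\frac14},$$
where the last step uses \eqref{primes}. The singularity at $t=0$ is integrable. The typical $K$ thus contribute $O_\eps(Y(\log Y)^{\frac14+2\eps})$.

For atypical $K$, let $V(K)$ be the least integer $V\in[V_1,V_2]$ such that $\max_I|P_{K,V}|\leq V$. It exists because trivially $P_{K,V_2}(t)\ll x_{V_2}^{1/2}\ll(\log Y)^{\frac12}$. By \eqref{mK}, we have $m_K(\tau)\ll e^{(C_0+1)V(K)}$. The atypical $K$ with $V(K)=V_1$ therefore contribute $O(Y)$, by \eqref{atypical}.

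Finally, if $V(K)=V+1$ with $V\geq V_1$, then $\max_I|P_{K,V}|>V$. By Lemma~\ref{lem tail} with $\sigma_{\mathcal P}\leq2\ell$, the number of such $K$ is
$$\ll Ye^{3\ell}\Big(\frac{2C}A\Big)^{\lfloor V/30\rfloor}\ll Ye^{-(C_0+2)V},$$
provided that $A$ is large enough. Summing over $V$, we see that these $K$ also contribute $O(Y)$.
\end{proof}

\section{The third term}\label{sec third}

Write $\Phi=\Phi_{\rm nG}+\Phi_{\rm cyc}+\Phi_{\rm red}$, according as $K$ is a non-Galois field, a cyclic field, or not a field. We first deal with the last two parts.

\begin{lemma}\label{lem other}
Assume the Riemann Hypothesis. The functions $\Phi_{\rm red}$ and $\Phi_{\rm cyc}$ continue meromorphically to $\Re s>\frac14$, with polynomial growth in closed vertical strips. Their only possible poles are a simple pole of $\Phi_{\rm red}$ at $s=1$, and a simple pole of $\Phi_{\rm cyc}$ at $s=\frac12$. The latter has residue $-\frac12C_3^\pm z_{p_0}(T)$.
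\end{lemma}

\begin{proof}
Write a fundamental discriminant as a signed product of powers of primes in $S$ times a squarefree number $n$ coprime to $m_0$. The conditions defining $\E_0$ are detected by real characters $\chi$ modulo $24p_0$, evaluated at $n$. Hence, up to a constant, $\Phi_{\rm red}(s)$ is a finite combination of the functions $L(s,\chi)/\zeta^S(2s)$, with Dirichlet polynomials as coefficients. This proves the claims about $\Phi_{\rm red}$.

For the minus sign, $\Phi_{\rm cyc}=0$. For the plus sign, we apply \eqref{poisson} with $F=\Q^2$ and $f_p=|D_K|_p^s$, multiplied at $p_0$ by the indicator function of type $T$. The left-hand side is $\Phi_{\rm cyc}(s)$ plus a constant. For $p\notin S$ we have $f_p=\bu+p^{-2s}\bt$, so $f_p^\dagger=\bu+p^{-2s}\lambda$ by Lemma~\ref{lem local}. The right-hand side is thus a finite linear combination of the functions
$$\prod_{p\in S}f_p^\dagger(K)\prod_{p\notin S}\big(1+\lambda_K(p)p^{-2s}\big),$$
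where $K$ has resolvent $\Q(\sqrt{-3})$ and is unramified outside $S$. Each of them is $L(2s,K)$ times an Euler product that converges absolutely for $\Re s>\frac14$. The only pole is a simple one at $s=\frac12$, and comes from $K=\Q\times\Q(\sqrt{-3})$, that is, from the zero class.

The residue depends on $T$ only through the value of $f_{p_0}^\dagger(0)$ at $s=\frac12$. This is proportional to the sum of the reciprocal conductors of the characters of $\Q_{p_0}^\times$ of order dividing $3$ that have type $T$. There is one trivial character, and there are two unramified ones. There are six ramified ones of conductor $p_0$ if $p_0\equiv1\bmod3$, six of conductor $9$ if $p_0=3$, and none otherwise. For $T=T_k$, the sum is therefore $e_k(p_0)$. By Cohn's theorem, the residues for the five types add up to $\frac13\cdot\frac12\cc$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
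We prove the theorem for the prime $p_0$. The statement about $E^\pm$ then follows by summing over $T$.

Let $\widetilde g(w)=\int_0^1g(v)e^{wv}dv$. In any half-plane $\Re w\leq w_0$ we have $\widetilde g(w)\ll_{B,w_0}(1+|\Im w|)^{-B}$ for every $B$. For a Dirichlet series $\Psi(s)$ with summatory function $N_\Psi$, Perron's formula gives
$$\mathcal J(\Psi):=\int_0^1g(v)\frac{N_\Psi(Xe^{Hv})}{(Xe^{Hv})^{\frac12}}dv=\frac1{2\pi i}\int_{(2)}\Psi(s)X^{s-\frac12}\,\widetilde g\big(H(s-\tfrac12)\big)\frac{ds}s.$$
A simple pole of $\Psi$ at $s_0$ with residue $r$ contributes $\frac r{s_0}\int_0^1g(v)(Xe^{Hv})^{s_0-\frac12}dv$. For $\Psi=\Phi_{\rm cyc}+\Phi_{\rm red}$ we move the contour to $\sigma=\frac9{20}$. By Lemma~\ref{lem other}, the new integral is $O(X^{-\frac1{20}}/H)$.

For $\Psi=\Phi$ we use Proposition~\ref{prop exact}. By \eqref{Omega} and the Riemann Hypothesis, the only poles of $\Omega(s)$ in $\sigma\geq\frac9{20}$ are simple ones at $1$ and $\frac56$, and $\Omega$ has polynomial growth. The factor $1/\zeta^S(2s)$ gives the crucial bound
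\begin{equation}\label{zero}
\Omega(s)\ll|s-\tfrac12|\qquad(\tfrac9{20}\leq\sigma\leq\tfrac{11}{20}).
\end{equation}
Let $\eta=1/(20H)$. We move the contour to $\sigma=\frac12+\eta$, crossing the poles at $1$ and $\frac56$, and then integrate \eqref{exact} term by term. For each $K$ with $|D_K|^3\leq X$, we move the contour further, to $\sigma=\frac12-\eta$. No pole is crossed in this step. On the line used for $K$, we now have
$$X^{\sigma-\frac12}|D_K|^{\frac12-3\sigma}=|D_K|^{-1}\exp\big(-\eta\big|\log X-3\log|D_K|\big|\big).$$

We insert \eqref{PhiK} and \eqref{zero}, and apply Proposition~\ref{prop neg} to each of the ranges $e^{k-1}<|D_K|\leq e^k$. The sum of all the integrals is
$$\ll\sum_{k\geq0}(k+1)^{\frac14+2\eps}e^{-\eta|\log X-3k|}\int_\R(\eta+|t|)\frac{(1+|t|)^{O(1)}}{(1+H|t|)^B}\,dt.$$
The integral is $O(H^{-2})$ if $B$ is large. As $1\leq H\leq\log X$, the sum over $k$ is $O(H(\log X)^{\frac14+2\eps})$. The total is therefore $O((\log X)^{\frac14+2\eps}/H)$.

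Subtracting, we find that $\mathcal J(\Phi_{\rm nG})$ equals the contribution of the poles of $\Phi_{\rm nG}$ at $1$ and $\frac56$, plus
$$C_3^\pm z_{p_0}(T)\int_0^1g(v)\,dv+O\Big(\frac{(\log X)^{\frac14+2\eps}}H\Big).$$
Since \eqref{local} holds with $\theta=\frac23$, the residues at these two poles are $A_{p_0}^\pm(T)$ and $\frac56B_{p_0}^\pm(T)$. Their contribution is thus exactly that of the two terms subtracted in the definition of $E_{p_0}^\pm$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm omega}]
Apply Theorem~\ref{thm main} with $H=\log X$, $g\geq0$ and $\int g=1$. For every large $X$, it yields some $x\in[X,X^2]$ such that $E_p^+(x,T)\leq(C_3^+z_p(T)+o(1))x^{\frac12}$. The same argument applies to $E^+$. Since $C_3^+z_2(T_1)<0$, the bound \eqref{local} fails for $p=2$ whenever $\theta<\frac12$.
\end{proof}

\section{An unconditional omega result}\label{sec uncond}

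We now prove Theorem~\ref{thm uncond}. The idea is to average the functional equation of $L(s,K)$ over the family, and to find a main term that nothing else can cancel. This term comes from a double pole, akin to the one that appears in the Ratios Conjecture calculations of \cite[Lemma 5.2]{CFLS}. Define
$$R_1(w):=\prod_p\sum_{k=1}^5\bar c_k(p)L_p(w,T_k)=\sum_{n\geq1}\frac{r_1(n)}{n^w},\qquad R_2(w):=\prod_p\sum_{k=1}^5\bar d_k(p)L_p(w,T_k)=\sum_{n\geq1}\frac{r_2(n)}{n^w},$$
where $L_p(w,T_k)$ is the local factor of type $T_k$.

\begin{lemma}\label{lem euler}
We have
\begin{align*}
R_1(w)&=\frac{\zeta(2w)\zeta(3w)\zeta(1+w)}{\zeta(1+3w)\zeta(1+4w)}\,\Pi_1(w),\\
R_2(w)&=\zeta(2w)\zeta(3w)\zeta(w+\tfrac13)\zeta(2w+\tfrac13)\,\Pi_2(w).
\end{align*}
Here $\Pi_1$ is holomorphic and bounded for $\Re w>0$, $\Pi_2$ is holomorphic and bounded for $\Re w>\frac15$, and $\Pi_2(\frac13)>0$.
\end{lemma}

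\begin{proof}
Let $y=p^{-w}$ and $r=p^{-\frac13}$, and suppose that $|y|\leq1$. For $k=1,\dots,5$, the function $(1-y^2)(1-y^3)L_p(w,T_k)$ equals, respectively,
$$1+2y+2y^2+y^3,\qquad1-y^3,\qquad1-y-y^2+y^3,\qquad1+y-y^3-y^4,\qquad1-y^2-y^3+y^5.$$
Averaging with the weights $\bar c_k(p)$ gives $1+p^{-1}(y-y^3-y^4)+O(p^{-2})$. This proves the first formula.

Averaging with the weights $\bar d_k(p)$ gives $1+r(y+y^2)+O(r^3|y|)$. After multiplication by $(1-ry)(1-ry^2)$, this becomes $1+O(r^2|y|^2+r^3|y|)$. The product $\Pi_2$ of these factors converges absolutely for $\Re w>\frac16$, and each factor is positive at $w=\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm uncond}]
Suppose that \eqref{vector} holds with $\theta+\frac\omega2<\frac12$. The value $\lambda_K(n)$ depends only on the splitting types at the primes dividing $n$, and is $O_\eps(n^\eps)$. Hence, for $0<x\leq X$ and $X\geq 3$,
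\begin{equation}\label{twisted}
\sum_{K\in\F^\pm(x)}\lambda_K(n)=C_1^\pm r_1(n)x+C_2^\pm r_2(n)x^{\frac56}+O_\eps(n^{\omega+\eps}X^{\theta+\eps}).
\end{equation}

Let $\Gamma_+(w)=\pi^{-w}\Gamma(\frac w2)^2$ and $\Gamma_-(w)=\pi^{-w}\Gamma(\frac w2)\Gamma(\frac{w+1}2)$. For $K\in\F^\pm(X)$, the function $\Lambda(w,K)=|D_K|^{\frac w2}\Gamma_\pm(w)L(w,K)$ is entire and invariant under $w\mapsto1-w$. Put
$$\Theta(y):=\frac1{2\pi i}\int_{(2)}(w-\tfrac12)\Gamma_\pm(w)y^{-w}dw.$$
Then $\Theta(y)$ and $y\Theta'(y)$ are $O_B(y^{-B})$ for all $y>0$ and every $B>0$. Moreover,
$$\sum_{n\geq1}\lambda_K(n)\Theta\big(n|D_K|^{-\frac12}\big)=\frac1{2\pi i}\int_{(\frac12)}(w-\tfrac12)\Lambda(w,K)\,dw=0,$$
because the integrand is odd under $w\mapsto1-w$.

We sum this identity over $K\in\F^\pm(X)$, using \eqref{twisted} and partial summation in $x$. With $B=1+\omega+2\eps$, the error terms contribute
$$\ll_\eps X^{\theta+\eps}\sum_{n\geq1}n^{\omega+\eps}\big(nX^{-\frac12}\big)^{-B}\ll_\eps X^{\theta+\frac{1+\omega}2+2\eps},$$
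which is $O(X)$ for small $\eps$. We conclude that
\begin{equation}\label{contra}
\frac1{2\pi i}\int_{(2)}(w-\tfrac12)\Gamma_\pm(w)\Big(C_1^\pm R_1(w)\frac{X^{1+\frac w2}}{1+\frac w2}+\frac56C_2^\pm R_2(w)\frac{X^{\frac56+\frac w2}}{\frac56+\frac w2}\Big)dw=O(X).
\end{equation}

We evaluate the left-hand side using Lemma~\ref{lem euler}. The factor $w-\frac12$ cancels the pole of $\zeta(2w)$. In the term involving $R_1$, we move the contour to $\Re w=1/\log X$. The only pole crossed is a simple one at $w=\frac13$, and it contributes a constant times $X^{\frac76}$. Near $w=0$ we have $R_1(w)\ll|w|$ and $\Gamma_\pm(w)\ll|w|^{-2}$. Together with the classical bounds for $\zeta$ and $1/\zeta$ on $\Re s\geq1$, this shows that the new integral is $O(X\log\log X)$.

In the term involving $R_2$, we move the contour to $\Re w=\frac14$, where the integral is $O(X^{\frac{23}{24}})$. The simple pole at $w=\frac23$ contributes a constant times $X^{\frac76}$. At $w=\frac13$, the factor $\zeta(3w)\zeta(2w+\frac13)$ has a double pole. It contributes $\kappa_2X\log X+O(X)$, where $\kappa_2$ is a non-zero multiple of $C_2^\pm\zeta(\frac23)^2\Pi_2(\frac13)$. Thus $\kappa_2\neq0$.

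Hence \eqref{contra} states that
$$\kappa_1X^{\frac76}+\kappa_2X\log X=O(X\log\log X)$$
for some constant $\kappa_1$. This is impossible as $X\to\infty$, and the theorem follows.
\end{proof}

\end{document}
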